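# The Green–Griffiths problem and the Schwarz lemma on the $p$-adic unit disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Zariski dense analytic map of unbounded characteristic from the open unit disc over $\mathbb C_p$ to a projective surface of general type. It follows that the second main theorem on the $p$-adic disc, which holds for curves, fails in every dimension $\geq 2$. We also prove a Schwarz lemma for the Siegel modular variety $\mathcal A_g$: the characteristic of a disc grows at most like $\frac g2\log\frac1{1-r}$. For $g=2$ we determine the optimal constant, which is $\frac12$.

## Introduction

In dimension one, $p$-adic Nevanlinna theory exists in two parallel forms: on the affine line [Bo], and on an open disc [BE]. Unlike its complex model, the second main theorem on the $p$-adic disc has a *bounded* error term. For this reason the theorems of Picard type pass from the line to the disc, with "constant" replaced by "of bounded characteristic". For instance, a map from the line to a curve of genus $\ge2$ is constant, and a map from the disc to such a curve has bounded characteristic (cf. [Be90, §4.5]).

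In higher dimension the guiding problem is the analogue of the conjecture of Green and Griffiths [GG], together with the second main theorem that would imply it (see [HY], [JV]). Degeneracy and extension theorems are known for abelian varieties [Ch] and in the presence of enough jet differentials [CR]. Over discretely valued fields they are also known for Shimura varieties of abelian type [OSZ]. This paper settles the problem for the open unit disc $\Delta$ over $\mathbb C_p$.

**Definition 1.** Let $f:\Delta\to X$ be an analytic map and $\mathcal L$ a metrized line bundle on $X$. Let $\zeta_r$ be the Gauss point of radius $r<1$, and let $\sigma$ generate $f^*\mathcal L$ on the closed disc of radius $r$. The *characteristic* of $f$ is
$$T_f(r,\mathcal L):=\log\|\sigma(0)\|-\log\|\sigma(\zeta_r)\|.$$

For $\mathcal O(1)$ on $\mathbb P^n$ this is Cartan's characteristic. It is bounded if $f$ has bounded homogeneous coordinates.

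Let $X$ be smooth and projective, $\mathcal L$ ample, and $f$ Zariski dense. The second main theorem, already with empty divisor, would say that for all $\varepsilon>0$
$$T_f(r,K_X)\le \varepsilon\,T_f(r,\mathcal L)+O(1).\tag{$*$}$$
In particular a Zariski dense disc in a variety of general type would have bounded characteristic. Both statements are false.

**Theorem 2** (cf. Thm. 2.3.1). *For every prime $p$ and every $n\ge2$ there are a smooth projective variety $X$ of general type and dimension $n$ over $\mathbb C_p$, and a Zariski dense analytic map $f:\Delta\to X$, such that*
$$T_f(r,K_X)=\log\frac1{1-r}+O(1).$$

For $n=2$ we take a Hilbert modular surface. One then wants to know how fast a disc can grow in a moduli space of abelian varieties. Let $\omega$ be the Hodge line bundle.

**Theorem 3** (cf. Thm. 2.3.1). *Every analytic map $f:\Delta\to\mathcal A_{g,N}$, with $N\ge3$ prime to $p$, satisfies*
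$$T_f(r,\omega)\le\nu\log\frac1{1-r}+O(1),\qquad \nu:=\sum_i\lambda_i(1-\lambda_i)\le\frac g2 ,$$
*where the $\lambda_i$ are the Newton slopes of the abelian part of the reduction of $f(0)$. For $g=2$ the inequality always holds with the constant $\frac12$, and this constant is attained.*

The bound $\frac g2$ is the one given by the Schwarz lemma on the complex Siegel space.

Both proofs use the embedding, due to Scholze and Weinstein, of a Rapoport–Zink space at infinite level into a power of the universal cover of a $p$-divisible group. The connected part of this cover is a perfectoid open polydisc. Convexity controls how fast a disc can approach its boundary, and Frobenius converts this into a bound for the Hodge–Tate periods, hence for the Hodge metric. For the example, we write down a family of Tate modules parametrized by a Lubin–Tate group. The growth is then visible at the torsion points of that group.

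**Remark 4.** The conjectures above are usually formulated for entire curves. We decide their counterpart on the disc, and leave the case of entire curves open. For $g\geq 3$ we do not determine the optimal constant in Theorem 3.

## 1. Notations

We write $C=\mathbb C_p$, with $|p|=1/p$, ring of integers $O$ and residue field $k$. We put $W=W(k)\subset O$. A *geometric point* is a point with values in a complete algebraically closed field $\Omega\supseteq C$, with ring of integers $O_\Omega$.

The coordinate on $\Delta$ is $t$, and $D(r)$ is the closed disc of radius $r$. We set
$$L(r):=\log\frac1{1-r}.$$
All estimates concern $\frac12\le r<1$. The terms $O(1)$ and the constants $c>0$ may depend on the map under study, but not on $r$.

## 2. Characteristic functions and statement of main result

### 2.1. Basic properties

A *metric* on a vector bundle is a norm on each fibre. For a metrized line bundle $\mathcal L$ on $\Delta$ we define $T(r,\mathcal L)$ as in Definition 1. This makes sense because line bundles on a closed disc are trivial and units have constant absolute value. It is additive in $\mathcal L$.

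**Lemma 2.1.1.** *If $\mathcal L$ has a nonzero section $\varphi$ with $\|\varphi(\zeta_r)\|$ bounded, then $T(r,\mathcal L)$ is bounded below.*

*Proof.* Normalize the generators $\sigma$ on the various discs by fixing $\sigma(0)$. They then differ by units of absolute value $1$. Write $\varphi=u\sigma$. Since $|u(\zeta_r)|\ge|u(\zeta_{1/2})|>0$, the norm $\|\sigma(\zeta_r)\|$ is bounded. ∎

Every meromorphic function $u$ on $\Delta$ satisfies
$$|u'(\zeta_r)|\le|u(\zeta_r)|/r.\tag{2.1}$$

**Remark 2.1.2.** If $X$ is a projective curve and $f$ is not constant, (2.1) shows that the section $df(d/dt)$ of $f^*K_X^{-1}$ is bounded at the points $\zeta_r$. So Lemma 2.1.1 gives $(*)$ with $\varepsilon=0$.

### 2.2. The Hodge metric

Let $N\ge3$ be prime to $p$. Let $\mathcal A_{g,N}$ be the moduli scheme over $O$ of principally polarized abelian varieties of dimension $g$ with level $N$ structure. An analytic map to $\mathcal A_{g,N}$ means a map to the analytification of its generic fibre.

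Let $\mathcal E$ be the bundle of invariant differentials and $\omega=\det\mathcal E$. At a geometric point, the invariant differentials of the semi-abelian model over $O_\Omega$ form a lattice in $\mathcal E$. This defines metrics on $\mathcal E$ and $\omega$. They are the model metrics given by a toroidal compactification over $O$ [FC, Ch. IV].

**Lemma 2.2.1.** *Assume that $f:\Delta\to\mathcal A_{g,N}$ takes values in the locus of good reduction. If $\sigma$ generates $f^*\omega$ on $D(r)$, then $\|\sigma(\zeta_r)\|\le\|\sigma(z)\|$ for all $z\in D(r)$.*

*Proof.* Some power $\omega^m$ is generated by its global sections over $O$ [FC, Ch. V]. Choose a section $\varphi$ that does not vanish at the reduction of $f(z)$, and write $f^*\varphi=u\sigma^m$. Then
$$\|\sigma(z)\|^{-m}=|u(z)|\le|u(\zeta_r)|\le\|\sigma(\zeta_r)\|^{-m}.\qquad ∎$$

### 2.3. Statement of main result

A simple $p$-divisible group of dimension $d$ and height $h$ has slope $d/h$, counted $h$ times. For a $p$-divisible group $H$ over $k$ with slopes $\lambda_1,\dots,\lambda_h$ we put
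$$\nu(H):=\sum_i\lambda_i(1-\lambda_i)\le h/4 .$$
This number is invariant under isogeny and duality.

**Theorem 2.3.1.**

1. *Let $f:\Delta\to\mathcal A_{g,N}$ be analytic, and let $B_0$ be the abelian quotient of the reduction of $f(0)$. Then $T_f(r,\omega)\le\nu(B_0[p^\infty])\,L(r)+O(1)$.*
2. *If $g=2$, then $T_f(r,\omega)\le\frac12L(r)+O(1)$.*
3. *There is a map $f:\Delta\to\mathcal A_{2,N}$, with good reduction at every point, such that $T_f(r,\omega)=\frac12L(r)+O(1)$.*
4. *For every $n\ge2$ there are a smooth projective $X$ of general type and dimension $n$, and a Zariski dense $f:\Delta\to X$, with $T_f(r,K_X)=L(r)+O(1)$. For small $\varepsilon>0$ the difference $T_f(r,K_X)-\varepsilon T_f(r,\mathcal L)$ tends to $+\infty$, so $(*)$ fails.*

We prove this in Section 6.

## 3. Periods of $p$-divisible groups and related results

### 3.1. The quasi-logarithm

Let $H$ be a $p$-divisible group over $k$ of height $h$ and dimension $d$, with covariant Dieudonné module $M$. Let $\mathcal M_H$ be the generic fibre, over $C$, of its Rapoport–Zink space [RZ]. It depends only on the isogeny class of $H$. A geometric point $z$ is a $p$-divisible group $G_z$ over $O_\Omega$ with a quasi-isogeny to $H$ modulo $p$.

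The quasi-isogeny identifies $\omega_{G_z^\vee}[1/p]$ with a subspace $\mathcal E_z\subset M\otimes_W\Omega$ of dimension $h-d$, the quotient being $\operatorname{Lie}G_z[1/p]$. These subspaces form an analytic subbundle $\mathcal E\subset M\otimes\mathcal O_{\mathcal M_H}$, and the elements of $M$ are horizontal for the Gauss–Manin connection [RZ, Ch. 5]. We metrize $\mathcal E$ by the lattices $\omega_{G_z^\vee}$.

The *universal cover* of $H$ is the $\mathbb Q_p$-vector space
$$\widetilde H(O_\Omega)=\varprojlim_{p}H(O_\Omega/p).$$
We write its elements as $s=(s_0,s_1,\dots)$. By rigidity it is also $\varprojlim_pG_z(O_\Omega)$, for any $z$. In particular it contains the Tate module $T(G_z)$. We denote by $\widetilde H_C$ the associated perfectoid space.

**Proposition 3.1.1** ([SW13, §§3.1, 3.2, 3.5], [Fa]). *There is a $\mathbb Q_p$-linear morphism $\operatorname{qlog}:\widetilde H_C\to M\otimes\mathbb G_a$, functorial in $H$, with the following properties.*

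1. *If $s_0=0$ in $H(O_\Omega/p)$, then $\operatorname{qlog}(s)\in M\otimes O_\Omega$.*
2. *Modulo $\mathcal E_z$ it is the logarithm of $G_z$. In particular it induces a surjection $\widetilde H(O_\Omega)\to(M\otimes\Omega)/\mathcal E_z$ with kernel $T(G_z)[1/p]$.*
3. *On $T(G_z)$ it is the Hodge–Tate map. The $O_\Omega$-module $\Lambda_z$ spanned by $\operatorname{qlog}T(G_z)$ satisfies*
$$p^2\omega_{G_z^\vee}\subseteq\Lambda_z\subseteq\omega_{G_z^\vee}.$$

The first inclusion in (3) is Fargues' theorem, in a weak form valid for all $p$. We also need weak admissibility.

**Lemma 3.1.2.** *Let $H'$ be a direct factor of $H$, of height $h'$ and dimension $d'$, with Dieudonné module $M'$. Then $\dim\bigl(\mathcal E_z\cap(M'\otimes\Omega)\bigr)\le h'-d'$.*

*Proof.* On the Fargues–Fontaine curve, $H$ defines a bundle $\mathcal V(H)$ of degree $d$. The kernel of $\mathcal V(H)\to i_{\infty*}\operatorname{Lie}G_z[1/p]$ is a trivial bundle [SW13, §5.1]. Its intersection with $\mathcal V(H')$ therefore has degree $\le0$. This means that $M'\otimes\Omega\to\operatorname{Lie}G_z[1/p]$ has rank $\ge d'$. ∎

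### 3.2. Infinite level

**Theorem 3.2.1** ([SW13, §6.3]). *Let $Y$ be a perfectoid space over $C$. To give a morphism $Y\to\mathcal M_H$ together with a basis of the Tate module is the same as to give $h$ sections $Y\to\widetilde H_C$ such that:*

1. *their quasi-logarithms span a subbundle $\mathcal E\subset M\otimes\mathcal O_Y$ of rank $h-d$;*
2. *at each geometric point $z$ they give an exact sequence*
$$0\to\mathbb Q_p^h\to\widetilde H(O_\Omega)\to(M\otimes\Omega)/\mathcal E_z\to0 .$$

*The sections are the images of the basis under $T(G_z)\subset\widetilde H(O_\Omega)$.*

## 4. Growth of periods along a disc

In §§4.1–4.3 we fix an analytic map $\Delta\to\mathcal M_H$, and we use the same notation for $G_z$, $\mathcal E$ and their pull-backs.

Up to isogeny we may assume $H=\prod_\alpha H_\alpha$, where $H_\alpha$ is defined over $\mathbb F_p$, has dimension $d_\alpha$ and height $h_\alpha$, and satisfies
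$$\mathrm{Frob}^{h_\alpha}=p^{d_\alpha}.\tag{4.1}$$
Choose a basis $m_1,\dots,m_h$ of $M$ adapted to this product, and let $\lambda_i$ be the slope of the factor containing $m_i$.

### 4.1. Convexity

Lift each connected $H_\alpha$ to a formal group over $\mathbb Z_p$, and choose coordinates on it. Evaluating these coordinates at $s_0$ gives finitely many functions $x_1,\dots,x_d$ on $\widetilde H_C$, all of absolute value $<1$. Put
$$\mu(r):=\max\Bigl(\frac1p,\ \sup|x_j(s)|\Bigr),$$
where the supremum is over all $j$, all geometric points $z$ of $D(r)$, and all $s\in T(G_z)$.

**Proposition 4.1.1.** *We have $-\log\mu(r)\ge c\,(1-r)$.*

*Proof.* Fix $r_1\in|C^\times|$ with $r_1<1$. Let $R$ be the completion, for the spectral norm, of the union of the rings $\mathcal O(Y')$, where $Y'$ runs over the pointed connected finite étale covers of $D(r_1)$. Then $Y=\operatorname{Spa}(R,R^\circ)$ is connected and perfectoid [SW20, §10.1], and the Tate module has a basis over $Y$.

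Applying the $x_j$ to this basis gives finitely many elements of $R$. Each has spectral norm $<1$, by compactness. The points of a formal group whose coordinates are bounded by a given number form a $\mathbb Z_p$-module. Hence, for $r\le r_1$, the supremum defining $\mu(r)$ is the largest of the sup norms of these elements over $D(r)$. In particular $\mu(r)<1$.

Let $u\in\mathcal O(Y')$ have characteristic polynomial $U^n+a_1U^{n-1}+\dots+a_n$ over $D(r_1)$. Its sup norm over $D(r)$ is $\max_i|a_i(\zeta_r)|^{1/i}$, whose logarithm is convex in $\log r$. This property passes to uniform limits, so $\log\mu(r)$ is convex in $\log r$.

Apply convexity between $\frac12$ and $r_1$, use $\log\mu(r_1)<0$, and let $r_1\to1$. We get
$$\log\mu(r)\le\frac{\log\mu(1/2)}{\log(1/2)}\,\log r .$$
The coefficient is positive, and $-\log r\ge1-r$. ∎

### 4.2. Frobenius

**Proposition 4.2.1.** *Let $z$ be a geometric point of $D(r)$ and $v=\sum_i v_im_i\in\mathcal E_z$. Then*
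$$|v_i|\le c\,(1-r)^{-\lambda_i}\,\|v\| .$$

*Proof.* By Proposition 3.1.1(3) it suffices to prove $|v_i|\le c(1-r)^{-\lambda_i}$ when $v=\operatorname{qlog}(s)$ with $s\in T(G_z)$. Let $H_\alpha$ be the factor containing $m_i$, and let $s^\alpha$ be the corresponding component of $s$.

Suppose that $H_\alpha$ is connected. Let $n\ge0$ be the least integer with $\mu(r)^{p^{nh_\alpha}}\le1/p$. By (4.1), multiplication by $p^{nd_\alpha}$ raises the coordinates to the power $p^{nh_\alpha}$ modulo $p$. So it kills $s_0^\alpha$ in $H_\alpha(O_\Omega/p)$. Proposition 3.1.1(1) now gives
$$|v_i|\le p^{nd_\alpha}\le p^{d_\alpha}\Bigl(\frac{\log p}{-\log\mu(r)}\Bigr)^{\lambda_i},$$
and we conclude by Proposition 4.1.1.

Suppose that $H_\alpha$ is étale, so that $\widetilde H_\alpha=\mathbb Q_p^{h_\alpha}$. The $\alpha$-components of a basis of the Tate module are constant on the connected space $Y$ above. So $s^\alpha$ lies in the image of the Tate module at the origin, which is bounded. ∎

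### 4.3. Subbundles of the Hodge bundle

For $I\subseteq\{1,\dots,h\}$ put $m_I=\bigwedge_{i\in I}m_i$ and $\lambda_I=\sum_{i\in I}\lambda_i$.

**Proposition 4.3.1.** *Let $\mathcal N\subseteq\mathcal E$ be a subbundle over $\Delta$, with the induced metric. If the Plücker coordinate of index $I$ of the fibre $\mathcal N_0$ is nonzero, then*
$$T(r,\det\mathcal N)\le\lambda_I\,L(r)+O(1).$$

*Proof.* Let $\sigma=\sum_J\sigma_Jm_J$ generate $\det\mathcal N$ on $D(r)$, with $\sigma(0)$ independent of $r$. Apply Proposition 4.2.1 to an orthonormal basis of $\mathcal N$ at a geometric point over $\zeta_r$. Together with the maximum principle, this gives
$$0<|\sigma_I(0)|\le|\sigma_I(\zeta_r)|\le c\,(1-r)^{-\lambda_I}\|\sigma(\zeta_r)\|.\qquad ∎$$

**Corollary 4.3.2.** *We have $T(r,\det\mathcal E)\le\nu(H)L(r)+O(1)$.*

*Proof.* Let $M^{>a}\subseteq M\otimes C$ be the span of the $m_i$ with $\lambda_i>a$. This filtration induces one on $\mathcal E_0$. In each graded piece of $\mathcal E_0$ choose a nonzero Plücker coordinate, and let $I$ be the union of the chosen index sets.

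The minor of index $I$ of $\mathcal E_0$ is block triangular, hence nonzero. Moreover $I$ has exactly $\dim(\mathcal E_0\cap M^{>a})$ elements of slope $>a$. By Lemma 3.1.2,
$$\lambda_I=\int_0^1\dim(\mathcal E_0\cap M^{>a})\,da\le\int_0^1\sum_{\lambda_i>a}(1-\lambda_i)\,da=\nu(H).\qquad ∎$$

### 4.4. Lifting to a Rapoport–Zink space

**Proposition 4.4.1.** *Let $f$ and $B_0$ be as in Theorem 2.3.1(1), and let $H=B_0^\vee[p^\infty]$. There is an analytic map $\Delta\to\mathcal M_H$ such that $T(r,\det\mathcal E)=T_f(r,\omega)$. If $\dim B_0=g$, then $f$ has good reduction everywhere and the two metrized bundles denoted by $\mathcal E$ agree on $\Delta$.*

*Proof.* Let $\mathcal G$ be the semi-abelian scheme over a toroidal compactification of $\mathcal A_{g,N}$. Take $r<r'<1$ in $|C^\times|$. Choose a semistable formal model of $D(r')$ to which $f$ extends, and in which $D(r)$ is the generic fibre of an open formal subscheme $\mathfrak D$. The components of the special fibre that correspond to points of $D(r)$ form a tree $Z$ of projective lines containing $\mathfrak D_k$.

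Let $l$ be a prime divisor of $N$. The monodromy of the $l$-adic Tate module on $D(r')$ is a pro-$l$ group, hence trivial [Be93, §6.3]. Let $P$ be a component of $Z$. By Hensel's lemma, all the $l$-power torsion of $\mathcal G_{k(P)}$ is rational. The same then holds for its abelian quotient. By the Lang–Néron theorem this quotient is isogenous to a constant abelian variety. In particular it has good reduction everywhere on $P$.

It follows that the toric rank of $\mathcal G$ is constant on $Z$. So over $Z$, and over $\mathfrak D$, the group $\mathcal G$ is an extension of an abelian scheme $B$ by a torus [FC, Ch. I, §2]. The determinant of the invariant differentials of a torus has trivial square. Hence $T_f(r,\omega)$ can be computed with $B$.

On each component of $Z$ we have a quasi-isogeny between $B$ and a constant abelian variety. Since $Z$ is a tree, these can be adjusted to agree at the nodes. We obtain a quasi-isogeny $B_0\times Z\dashrightarrow B$ equal to the identity at the reduction of the origin.

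The field $k$ is the direct limit of the rings $O/\varpi$ with $|p|\le|\varpi|<1$. By finite presentation the quasi-isogeny extends to some $\mathfrak D\otimes O/\varpi$. By rigidity it then extends to $\mathfrak D\otimes O/p$. Thus $B^\vee[p^\infty]$ defines a map $D(r)\to\mathcal M_H$ with $\mathcal E=\omega_B[1/p]$.

Two quasi-isogenies of abelian schemes over a connected base coincide if they do so at one point. So these maps are compatible as $r$ varies. ∎

## 5. An unbounded disc in a Hilbert modular surface

### 5.1. The two periods of a Lubin–Tate group

Let $E$ be the unramified quadratic extension of $\mathbb Q_p$, with embeddings $\iota_1,\iota_2:E\to C$. Let $G_{\rm LT}$ be the Lubin–Tate group of $(E,p)$, viewed over $O$ through $\iota_1$. It has height $2$ and dimension $1$. We identify its generic fibre with $\Delta$ and denote its logarithm by $\log_{\rm LT}$.

Let $H_0$ be its special fibre. The Dieudonné module of $H_0$, tensored with $C$, is the sum of two eigenlines for $E$, and the second one is $\omega_{G_{\rm LT}^\vee}[1/p]$. In a suitable eigenbasis we have $\operatorname{qlog}=(\theta_1,\theta_2)$, with
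$$\theta_i(ab)=\iota_i(a)\,\theta_i(b)\quad(a\in E),\qquad\theta_1(b)=\log_{\rm LT}(b_0).$$

Let $e_1=(0,t_1,t_2,\dots)$ generate the $O_E$-module $T(G_{\rm LT})$. The torsion points $t_j$ satisfy
$$-\log|t_j|=\frac{\log p}{p^{2j}-p^{2j-2}}.\tag{5.1}$$
By Proposition 3.1.1, on geometric points $\theta_1$ is surjective with kernel $Ee_1$, and $\theta_2(e_1)\ne0$.

The quaternion algebra $\operatorname{End}(H_0)[1/p]$ contains an element $\Pi\neq0$ such that $\Pi a=\bar a\Pi$ for $a\in E$. It exchanges the two eigenlines. Put $e_2=\Pi e_1$. Then $\theta_2$ is surjective with kernel $Ee_2$, and $\theta_1(e_2)\ne0$.

### 5.2. A family of Tate modules

Let $H=H_0^2$, with the diagonal action of $O_E$. Then $M\otimes C=M_1\oplus M_2$, where $M_i=C^2$ is the $\iota_i$-eigenspace. Consider the following nowhere vanishing sections over $\Delta$:
$$\sigma_1=(\log_{\rm LT}t,\ \theta_1(e_2))\in M_1\otimes\mathcal O_\Delta,\qquad\sigma_2=(1,0)\in M_2\otimes\mathcal O_\Delta .$$

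**Proposition 5.2.1.** *There is an analytic map $\tilde f:\Delta\to\mathcal M_H$ with $\mathcal E=\mathcal O_\Delta\sigma_1\oplus\mathcal O_\Delta\sigma_2$ and with the following property. For $b\in\widetilde H_0(O_\Omega)$, the Tate module at the point $z=b_0$ is*
$$T(G_z)=O_E\cdot(e_1,0)\ \oplus\ O_E\cdot(b,e_2)\ \subset\ \widetilde H(O_\Omega).\tag{5.2}$$

*Proof.* Let $Y=\widetilde H_{0,C}$, and let $b$ be its tautological point. Put $s=(e_1,0)$ and $s'=(b,e_2)$. Choose a basis $1,u$ of $O_E$ over $\mathbb Z_p$. We check the conditions of Theorem 3.2.1 for $(s,us,s',us')$.

The span of their quasi-logarithms is the span of the components of $\operatorname{qlog}s$ and $\operatorname{qlog}s'$ in $M_1$ and $M_2$. We have
$$\operatorname{qlog}s=\theta_2(e_1)\,\sigma_2,\qquad\operatorname{qlog}s'=\sigma_1+\theta_2(b)\,\sigma_2.\tag{5.3}$$
So this span is the rank two subbundle generated by $\sigma_1$ and $\sigma_2$.

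At a geometric point, the map to the quotient by this subbundle is
$$(v,w)\longmapsto\Bigl(\theta_1(v)-\frac{\theta_1(b)}{\theta_1(e_2)}\,\theta_1(w),\ \ \theta_2(w)\Bigr).$$
It is surjective because $\theta_1$ and $\theta_2$ are. A pair $(v,w)$ lies in its kernel if and only if $w=ae_2$ for some $a\in E$ and $\theta_1(v-ab)=0$. So the kernel is $Es\oplus Es'$, as required.

We obtain a morphism $Y\to\mathcal M_H$. The map $Y\to\Delta$, $b\mapsto b_0$, is a pro-étale torsor under $O_Ee_1$. Translation by $ae_1$ fixes $s$ and replaces $s'$ by $s'+as$, so it only changes the basis of the Tate module. Our morphism therefore descends to a morphism of diamonds $\Delta\to\mathcal M_H$. Since $\Delta$ is smooth, this is a morphism of rigid spaces [SW20, Prop. 10.2.3]. ∎

**Lemma 5.2.2.** *The generator $\sigma=\sigma_1\wedge\sigma_2$ of $\det\mathcal E$ satisfies $\|\sigma(t_j)\|\le c\,p^{-j}$ for all $j\geq 1$.*

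*Proof.* The module $\Lambda_z$ is stable under $O_E\otimes_{\mathbb Z_p}O_\Omega=O_\Omega\times O_\Omega$. By (5.3) it contains $\sigma_1$ and $\theta_2(b)\sigma_2$. Since $\Lambda_z\subseteq\omega_{G_z^\vee}$, we get $\|\sigma(z)\|\le|\theta_2(b)|^{-1}$.

Take $b=p^{-j}e_1$. Then $b_0=t_j$ and $|\theta_2(b)|=p^j|\theta_2(e_1)|$. ∎

### 5.3. Passage to abelian surfaces

Choose a prime $D\equiv1\pmod 4$ such that $p$ is inert in $F=\mathbb Q(\sqrt D)$. There are infinitely many. We take $D$ large, so that the Hilbert modular surface of $F$ is of general type [HV]. We identify $O_F\otimes\mathbb Z_p$ with $O_E$.

Let $S$ be the moduli scheme over $O$ of principally polarized abelian surfaces with level $N$ structure and a self-adjoint action of $O_F$. It maps finitely to $\mathcal A_{2,N}$. The components of $S_C$ are smooth finite covers of the Hilbert modular surface, so they are of general type. The Kodaira–Spencer map gives $K_{S_C}\simeq\omega^2$ [vdG].

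Write $D=a_1^2+4a_2^2$. The symmetric matrix $\left(\begin{smallmatrix}a_1&a_2\\a_2&0\end{smallmatrix}\right)$ generates a ring isomorphic to $O_F$. Hence the square $A_0$ of a supersingular elliptic curve, with its product polarization $\psi$ and some level structure, is a point of $S(k)$. By the Skolem–Noether theorem, $A_0[p^\infty]$ is $E$-linearly isogenous to $H$. We use this to identify their Rapoport–Zink spaces.

Let $\mathfrak M'$ be the closed formal subscheme of the Rapoport–Zink space on which $O_E$ acts by endomorphisms and some $p^n\psi$, $n\in\mathbb Z$, is an isomorphism [RZ, Prop. 2.9]. Modifying $A_0$ by the universal quasi-isogeny gives the uniformization morphism from $\mathfrak M'$ to the $p$-adic completion of $S$ [RZ, Ch. 6]. It preserves the $p$-divisible groups.

**Lemma 5.3.1.** *The map $\tilde f$ factors through the generic fibre of $\mathfrak M'$.*

*Proof.* Since $\Delta$ is reduced, it suffices to treat a point $z\in\Delta(C)$. By Grothendieck–Messing theory, a quasi-homomorphism that respects the Hodge filtrations lifts to $O$. The lift is a homomorphism if it respects the Tate modules. So $O_E$ acts on $G_z$, by Proposition 5.2.1.

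The polarization $\psi$ gives an alternating form on $M\otimes C$ for which $E$ is self-adjoint. Thus $M_1$ and $M_2$ are orthogonal. The subspace $\mathcal E_z$ is the sum of a line in each, so it is Lagrangian. Hence $\psi$ lifts to a quasi-isogeny $G_z\dashrightarrow G_z^\vee$.

The resulting form on $T(G_z)[1/p]\simeq E^2$ is alternating and nondegenerate, and $E$ is self-adjoint for it. So it equals $\operatorname{Tr}_{E/\mathbb Q_p}(\delta\det)$ for some $\delta\in E^\times$. Since $E$ is unramified, the dual of the lattice (5.2) is $\delta^{-1}T(G_z)$, and this is $p^nT(G_z)$ for some $n$. Therefore $p^n\psi$ is an isomorphism. ∎

We obtain a map $f:\Delta\to S_C$ with values in the locus of good reduction, which is compact. The polarization identifies the Hodge bundle of $f$, with its metric, with the bundle $\mathcal E$ of Proposition 5.2.1.

**Proposition 5.3.2.** *We have $T_f(r,\omega)\ge\frac12L(r)+O(1)$.*

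*Proof.* Suppose $|t_j|\le r<|t_{j+1}|$. Lemmas 2.2.1 and 5.2.2 give $T_f(r,\omega)\ge j\log p+O(1)$. By (5.1), $L(r)=2j\log p+O(1)$. ∎

**Proposition 5.3.3.** *The image of $f$ is Zariski dense in a component of $S_C$.*

*Proof.* The map $f$ is not constant, by Proposition 5.3.2. Suppose that the Zariski closure of its image is a curve, and let $Z$ be the smooth locus of that curve. The section $\sigma_2$ is horizontal. So one of the two $F$-eigenlines of the Hodge bundle is stable under the Gauss–Manin connection along $Z$.

Choose an isomorphism $C\simeq\mathbb C$. Let $(\tau_1,\tau_2)$ be the period map from the universal cover of $Z(\mathbb C)$ to the product of two upper half planes. One of the $\tau_i$ is constant. So the monodromy group of $Z$, a subgroup of $SL_2(F)$, fixes a point of the upper half plane under a real embedding of $F$.

This group is therefore commutative. By Deligne's semisimplicity theorem [De, 4.2.9] it is finite. Both $\tau_i$ then descend to a finite cover of $Z$. A holomorphic map from an algebraic curve to the upper half plane is constant, and this is a contradiction. ∎

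## 6. Proof of the main Theorem 2.3.1

### 6.1. The upper bounds

Assertion (1) follows from Proposition 4.4.1 and Corollary 4.3.2.

We prove (2). Let $g=2$. Unless $B_0$ is a supersingular surface, we have $\nu(B_0[p^\infty])\le\frac12$ and (1) applies. So assume that $B_0$ is a supersingular surface and that $f$ is not constant. By Proposition 4.4.1, $f$ has good reduction everywhere.

Consider the Kodaira–Spencer isomorphism $\operatorname{Sym}^2\mathcal E\simeq\Omega^1_{\mathcal A_{2,N}/O}$. Evaluating it on $df(d/dt)$ gives a nonzero symmetric bilinear form $\kappa$ on $f^*\mathcal E$. Near the reduction of $f(\zeta_r)$, the sheaf $\Omega^1_{\mathcal A_{2,N}/O}$ is generated by differentials of regular functions. So (2.1) gives $\|\kappa(\zeta_r)\|\le1/r$.

Let $\mathcal N\subset f^*\mathcal E$ be the kernel of $\kappa$. It is a subbundle of rank $\le1$. Give $\mathcal Q=f^*\mathcal E/\mathcal N$ the quotient metric. The discriminant of $\kappa$ on $\mathcal Q$ is a nonzero section of $(\det\mathcal Q)^{-2}$, bounded at the points $\zeta_r$. By Lemma 2.1.1, $T(r,\det\mathcal Q)\le O(1)$.

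All slopes are equal to $\frac12$, so Proposition 4.3.1 gives $T(r,\det\mathcal N)\le\frac12L(r)+O(1)$. Adding the two inequalities proves (2).

### 6.2. The examples

Compose the map of §5.3 with $S\to\mathcal A_{2,N}$. Assertion (3) then follows from (2) and Proposition 5.3.2.

We prove (4). Let $X$ be a smooth projective compactification of the component of $S_C$ containing $f(\Delta)$. It is of general type, and $f$ is Zariski dense by Proposition 5.3.3. The image of $f$ lies in a compact subset of $S_C$. On that subset any continuous metric on $K_X$ is comparable with the Hodge metric on $\omega^2$. Hence
$$T_f(r,K_X)=2\,T_f(r,\omega)+O(1)=L(r)+O(1).$$

For $n>2$, let $X'$ be smooth projective of general type and dimension $n-2$. Choose a closed polydisc in $X'$ on which $K_{X'}$ is trivial and whose coordinates are rational functions on $X'$. The ring $C\langle t\rangle$ has infinite transcendence degree over $C$. So there is a map $f'$ from $\Delta$ to this polydisc whose coordinates are algebraically independent over $f^*C(X)$. Then $(f,f')$ is Zariski dense in $X\times X'$, and $T_{f'}(r,K_{X'})=O(1)$. We replace $X$ and $f$ by $X\times X'$ and $(f,f')$.

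Finally, $K_X^m\otimes\mathcal L^{-1}$ has a nonzero section for some $m\geq1$. Its pull-back is nonzero because $f$ is Zariski dense. Lemma 2.1.1 gives $T_f(r,\mathcal L)\le mL(r)+O(1)$. Hence $T_f(r,K_X)-\varepsilon T_f(r,\mathcal L)\to+\infty$ for every $\varepsilon<1/m$. ∎

## 7. Notes

The disc of Section 5 is tangent to one of the two tautological foliations of the Hilbert modular surface. Let $\omega_i$ be the line spanned by $\sigma_i$. By (5.3) and Proposition 3.1.1(3), $T(r,\omega_1)$ is bounded. So all the growth is carried by the horizontal line $\omega_2$, whose square is the conormal bundle of the foliation. Along a complex leaf the opposite happens: the horizontal line is unitary flat and contributes nothing.

The failure of $(*)$ uses only the lower bound of Section 5. The Schwarz lemma is needed to obtain the exact growth rate. The construction involves periods of a Lubin–Tate group, and we make no claim about discs defined over a discretely valued field.

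Lifting a map to a Rapoport–Zink space is also a main step in the work of Oswal, Shankar and Zhu [OSZ] on punctured discs. The isotriviality argument in Proposition 4.4.1 goes back to Grothendieck and Oort [Oo]. Extension loci in Rapoport–Zink spaces were studied by Mantovan [Ma], and by Hansen [Ha] in terms of Banach–Colmez spaces; the family (5.2) is a locus of that kind inside a basic space. The points $\tilde f(t_j)$ are analogues of the quasi-canonical liftings of Gross [Gr].
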